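\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A Short Proof of the Ramsey Formula for Even-Linked Double Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{even-linked double star} $S_{2p}(n,m)$ is a path on $2p$ vertices with $n$ leaves attached to one end and $m$ leaves attached to the other. Karamchedu, Karamchedu, Klawe, and Vindas-Mel\'endez recently showed that
\[r(S_{2p}(n,m))=\max(2n+2p-1,\ n+2m+3p-1)\]
whenever $n\ge m\ge p-2\ge 0$. We give a short proof of their theorem in this entire range. It consists of greedy embeddings and one averaging step, and it quotes only the classical Ramsey numbers of even cycles and of two small paths. A minor change to the proof also gives the formula for all $n\ge m\ge 2$ with $n\ge p-1\ge 1$, which confirms further cases of a conjecture of the same authors.
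\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ramsey number} $r(G)$ of a graph $G$ is the least $N$ for which a monochromatic $G$ appears however the edges of $K_N$ are colored red and blue. In 1974, Burr gave a lower bound on the Ramsey number of a tree in terms of the sizes of its two vertex classes, and conjectured that it is exact \cite{Burr}. In 1979, Grossman, Harary, and Klawe found double stars that exceed this bound by one \cite{GHK}, and in 2016, Norin, Sun, and Zhao found double stars that exceed it by a constant factor \cite{NSZ}. The bound is now known to be exact under certain restrictions on the maximum degree \cite{DRS, MPY}.

For $n\ge m\ge 0$, the \emph{linked double star} $S_c(n,m)$ is obtained from a path on $c$ vertices by attaching $n$ new leaves to the first vertex and $m$ new leaves to the last. Karamchedu and Klawe considered odd $c$ in 2022 \cite{KK}. For even $c=2p\ge 4$, exact results include the following.
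\begin{enumerate}
    \item Burr and Erd\H{o}s settled $p=2$ in 1976 \cite{BE}.
    \item For $m\le 1$ the tree is a broom. This case was begun by Erd\H{o}s, Faudree, Rousseau, and Schelp in 1982 \cite{EFRS} and completed by Yu and Li in 2016 \cite{YL}.
    \item In 2026, Liu and Chen settled $m=2$ when $n=2$ or $p\ge n+1$ \cite{LC}.
\end{enumerate}
Most recently, Karamchedu, Karamchedu, Klawe, and Vindas-Mel\'endez \cite{KKKV} proved that Burr's bound is exact, that is,
\[r(S_{2p}(n,m))=\max(2n+2p-1,\ n+2m+3p-1),\]
for all $n\ge m\ge p-2\ge 0$. Their proof has more than thirty lemmas, including an induction on $p$ and an appendix for $p=3$. It draws on the ordinary and bipartite Ramsey numbers of cycles, Jackson's theorem on cycles in bipartite graphs, the Erd\H{o}s--S\'os conjecture for spiders, the Ramsey numbers of two disjoint stars, and results (1) and (2) above.

We prove the same theorem using just one item from that list, the ordinary Ramsey numbers of even cycles, together with the values $r(P_4)=5$ and $r(P_8)=11$. The argument includes $p=2$, $p=3$, and $m\le 1$, and it does not depend on which term attains the maximum.

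\subsection{Outline}

Section \ref{sec:lower} recalls Burr's colorings. Section \ref{sec:upper} proves the upper bound. As in \cite{KKKV}, we ask whether the coloring has a \emph{polarized pair}: two vertices joined to a common set $A$ of $n+1$ vertices, one entirely in red and the other entirely in blue.

Section \ref{sec:yes} treats colorings with such a pair. The saving here comes from asking whether $m+p$ vertices are joined to all of $A$ in the same color. If not, a single monochromatic cycle finishes the proof. If so, each of these vertices is itself a candidate to carry the $n$ leaves, and when all the candidates fail, the other color contains the tree.

Section \ref{sec:no} treats colorings without such a pair. One average locates the vertex that will carry the $m$ leaves. We then grow a path from it, using the absence of polarized pairs at every step. This replaces both the extremal estimates and the induction of \cite{KKKV}.

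Section \ref{sec:conclusion} states the theorem and extends it to longer links.

\subsection{AI Usage Disclosure and Attribution}

The proofs and the text of this paper were produced by an AI model.

Several ideas besides the polarized pair come from \cite{KKKV}. These are opening a cycle of length $2p-2$ into a broom attached to $A$; correcting parity with an edge inside one side of a complete bipartite graph; and, in Section \ref{sec:no}, starting from a vertex of maximum monochromatic degree, summing red degrees over its blue neighborhood, and embedding greedily in its red neighborhood. Monochromatic even cycles were used earlier for brooms \cite{EFRS, YL}. Inserting a vertex between two consecutive neighbors on a path, as in Lemma \ref{lem:path}, is a standard device from the study of Hamiltonian cycles.

\section{Lower Bounds}\label{sec:lower}

Throughout the paper, $n\ge m\ge 0$ and $p\ge 2$, and we write
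\[T=S_{2p}(n,m)\qquad\text{and}\qquad N=\max(2n+2p-1,\ n+2m+3p-1).\]
The tree $T$ has $n+m+2p$ vertices, and its vertex classes have sizes $n+p$ and $m+p$.

\begin{lemma}[Due to Burr, \cite{Burr}]\label{lem:lower}
We have $r(T)\ge N$.
\end{lemma}

\begin{proof}
Take two disjoint red cliques and color all edges between them blue. Let the cliques have orders $n+p-1$ and $n+p-1$, or else $n+m+2p-1$ and $m+p-1$. In both colorings the red components are smaller than $T$. In the first, neither side of the blue bipartite graph can hold the larger class of $T$. In the second, the smaller side can hold neither class. One of these colorings has $N-1$ vertices.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

In this section we assume that $m\ge p-2$. We fix a red/blue coloring of the complete graph on a set $V$ of $N$ vertices, and we find a monochromatic $T$.

\subsection{Preliminaries}

We denote the sets of red and blue neighbors of a vertex $v$ by $R(v)$ and $B(v)$. Paths and cycles are identified with their vertex sets when convenient.

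\begin{definition}[From \cite{KKKV}]
Vertices $\rho_r$ and $\rho_b$ form a \emph{polarized pair} if $|R(\rho_r)\cap B(\rho_b)|\ge n+1$.
\end{definition}

\begin{definition}
A \emph{$k$-broom} is a path on $k$ vertices with $m$ new leaves attached to its last vertex. The first vertex of the path is the \emph{root}.
\end{definition}

\begin{remark}
If $n=m=p-2$ and $p\le 3$, then $T$ is the path $P_4$ or $P_8$. The required values $r(P_4)=5$ and $r(P_8)=11$ are instances of Gerencs\'er and Gy\'arf\'as' formula $r(P_k)=\lfloor 3k/2\rfloor-1$ for the path on $k\ge2$ vertices \cite{GG}. We exclude these two trees for the rest of the section.
\end{remark}

\begin{lemma}[Due to Rosta, \cite{Rosta}, and Faudree and Schelp, \cite{FS}; see \cite{CH} for $C_4$]\label{lem:cycles}
We have $r(C_4)=6$, and $r(C_{2k})=3k-1$ for $k\ge 3$. In particular, $r(C_{2k})\le 3k$ for all $k\ge 2$.
\end{lemma}

\begin{lemma}\label{lem:greedy}
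Let $k\ge 1$ and $0\le c\le m$. Let $S,F\subseteq V$ be disjoint, with $|S|=k$ and $|F|\ge k+c+m$, and suppose that each vertex of $S$ has at most $c$ red neighbors in $F$. Then every $f\in F$ with a blue neighbor in $S$ is the root of a blue $2k$-broom in $S\cup F$.
\end{lemma}

\begin{proof}
Each vertex of $S$ has at least $k+m$ blue neighbors in $F$, and any two share at least $k+m-c\ge k$ of them. List $S$ as $s_1,\dots,s_k$ with $fs_1$ blue. We can then choose $f_2,\dots,f_k\in F$ one at a time so that $f,s_1,f_2,s_2,\dots,f_k,s_k$ is a blue path. At least $m$ blue neighbors of $s_k$ in $F$ remain to serve as leaves.
\end{proof}

\subsection{Polarized Pair Exists}\label{sec:yes}

Suppose that $\rho_r$ and $\rho_b$ form a polarized pair.

\subsubsection{Notation}
The following sets are fixed throughout Section \ref{sec:yes}.
\begin{itemize}
    \item $A$ is a set of exactly $n+1$ vertices in $R(\rho_r)\cap B(\rho_b)$.
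    \item $D_r=\{v\in V: A\subseteq R(v)\}$ and $D_b=\{v\in V: A\subseteq B(v)\}$. The sets $A$, $D_r$, and $D_b$ are disjoint, with $\rho_r\in D_r$ and $\rho_b\in D_b$.
\end{itemize}

\begin{lemma}\label{lem:attach}
Each of the following extends to a blue $T$:
\begin{enumerate}
    \item a blue $2p$-broom that avoids $A$ and has root $\rho_b$;
    \item a blue $(2p-2)$-broom that avoids $A\cup\{\rho_b\}$ and has its root outside $D_r$.
\end{enumerate}
The same holds with the colors exchanged.
\end{lemma}

\begin{proof}
In (1), give $\rho_b$ any $n$ leaves in $A$. In (2), the root has a blue neighbor $a\in A$. Put $\rho_b,a$ in front of the root, and give $\rho_b$ the leaves $A\setminus\{a\}$.
\end{proof}

\begin{lemma}\label{lem:small}
If $|D_r|<m+p$ and $|D_b|<m+p$, then there is a monochromatic $T$.
\end{lemma}

\begin{proof}
Let $W=V\setminus(A\cup\{\rho_r,\rho_b\})$. Then $|W|\ge 2m+3p-4$, and each of $D_r$ and $D_b$ has at most $m+p-2$ vertices in $W$.

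We first find a monochromatic cycle $C\subseteq W$ on $2p-2$ vertices with at most $p-1$ vertices in each of $D_r$ and $D_b$. If $p\ge 3$, then $m\ge 1$. Discard at most $m-1$ vertices from each of $W\cap D_r$ and $W\cap D_b$ so that at most $p-1$ remain in each. At least $3p-2$ vertices of $W$ survive, and Lemma \ref{lem:cycles} finds $C$ among them. If $p=2$, then $W$ has two vertices outside $D_r\cup D_b$, and we regard the edge between them as a cycle $C$ on two vertices.

By symmetry, let $C$ be red. Orient $C$, choose $p-1$ of its vertices outside $D_b$, and let $S$ be the set of their predecessors. Each $s\in S$ is then the last vertex of a red path that spans $C$ and starts outside $D_b$. Put $F=W\setminus C$, so that $|F|\ge 2m+p-2$. If some $s\in S$ has at least $m$ red neighbors in $F$, then Lemma \ref{lem:attach}(2) gives a red $T$.

Otherwise, each vertex of $S$ has at most $m-1$ red neighbors in $F$. It therefore has at least $m+p-1$ blue neighbors in $F$, and these cannot all lie in $D_r$. Lemma \ref{lem:greedy}, with $k=p-1$ and $c=m-1$, gives a blue $(2p-2)$-broom in $W$ with its root outside $D_r$. By Lemma \ref{lem:attach}(2), there is a blue $T$.
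\end{proof}

\begin{lemma}\label{lem:large}
If $|D_r|\ge m+p$ or $|D_b|\ge m+p$, then there is a monochromatic $T$.
\end{lemma}

\begin{proof}
By symmetry, let $|D_r|\ge m+p$. Put $E=V\setminus(A\cup D_r)$, and note that $\rho_b\in E$.

\medskip
\noindent\emph{Case 1: all edges between $D_r$ and $E$ are red.}
Then $D_r$ and $H=A\cup E$ are the sides of a spanning red complete bipartite graph. Its larger side has at least $n+p$ vertices, so it contains $T$ if $|H|\ge m+p$. Otherwise $|D_r|\ge n+m+2p$, so $D_r$ contains either a blue $T$ or a red edge $d_0d_1$. In the latter event, since $|H|\ge n+2\ge p$, there is a red path
\[h_1,\ d_0,\ d_1,\ h_2,\ \dots,\ d_{p-1},\ h_p\]
with all $h_i\in H$ and all $d_i\in D_r$. At least $n+m$ vertices of $D_r$ are unused, and they supply the leaves at both ends.

\medskip
\noindent\emph{Case 2: some $d\in D_r$ has a blue neighbor in $E$.}
Choose $D\subseteq D_r$ with $d\in D$ and $|D|=m+p$. Put $F=V\setminus(A\cup D)$, so that $E\subseteq F$ and $|F|\ge m+2p-2$. Call a vertex of $D$ \emph{light} if it has at most $p-2$ red neighbors in $F$, and \emph{heavy} otherwise. We claim:
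\begin{equation}\label{eq:light}
\text{if one of $p$ light vertices has a blue neighbor $f\in E$, then there is a blue $T$.}\tag{$*$}
\end{equation}
Indeed, if $f=\rho_b$, apply Lemma \ref{lem:greedy} with $k=p$ and $c=p-2$, and then Lemma \ref{lem:attach}(1). If $f\ne\rho_b$, drop one of the other light vertices and remove $\rho_b$ from $F$. Now apply Lemma \ref{lem:greedy} with $k=p-1$ and $c=p-2$, and then Lemma \ref{lem:attach}(2).

Since $d\in D$, we are done by \eqref{eq:light} unless some $w\in D$ is heavy. Such a vertex has at least $(n+1)+(p-1)=n+p$ red neighbors outside $D$. It now suffices to find a red path
\[w=d_1,\ h_1,\ d_2,\ h_2,\ \dots,\ d_p,\ h_p\qquad\text{with all } d_i\in D,\text{ all } h_i\notin D,\text{ and } h_p\in A,\]
because $w$ then has $n$ unused red neighbors outside $D$, and $h_p$ has $m$ unused red neighbors in $D$. If $|A|\ge p$, we simply take every $h_i$ in $A$.

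This leaves only $n=m=p-2$, where $p\ge 4$, $|A|=p-1$, $|D|=2p-2$, and $|F|=3p-4$. If some $f\in F$ has two red neighbors in $D$, we choose $d_1=w,d_2,\dots,d_p$ so that these two neighbors are consecutive, place $f$ between them, and take the other $h_i$ in $A$. Otherwise, the vertices of $D$ have disjoint red neighborhoods in $F$. As $|F|<3(p-1)$, at most two of them are heavy, so at least $2p-4\ge p$ are light. At most one of these is a red neighbor of $\rho_b$, so \eqref{eq:light} applies with $f=\rho_b$.
\end{proof}

\subsection{No Polarized Pair Exists}\label{sec:no}

Suppose now that there is no polarized pair. This has the following consequence:
\begin{equation}\label{eq:np}
\text{if $Z\subseteq R(x)$ for some $x$ and $|Z|\ge n+1$, then every $z\notin Z$ has a red neighbor in $Z$.}\tag{$**$}
\end{equation}

\subsubsection{Notation}
The following are fixed throughout Section \ref{sec:no}.
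\begin{itemize}
    \item The vertex $u$ attains the largest degree that occurs in either color. We name the colors so that $X=R(u)$ and $Y=B(u)$ satisfy $|X|\ge|Y|$. If $|X|=|Y|$, we name them so that at most half of the edges between $X$ and $Y$ are red.
    \item The integer $t$, which may be negative, is defined by $|X|=n+2p-1-t$.
\end{itemize}
Since $|X|+|Y|=N-1\ge 2n+2p-2$, we have $|Y|\ge n+t-1$. Hence $t\le p$, and $t=p$ forces $|X|=|Y|$. By the choice of $u$, every vertex has at least $N-1-|X|=|Y|$ neighbors in each color.

We will build a red $T$ in which $u$ carries the $n$ leaves. To keep $n$ vertices of $X$ free for them, we must place $m+t$ of the other vertices in $Y$.

\begin{lemma}\label{lem:average}
Some vertex $v\ne u$ has at least $m+t$ red neighbors in $Y$. If $t=p$, we may take $v\in Y$.
\end{lemma}

\begin{proof}
As $u$ has no red neighbor in $Y$,
\[\sum_{v\ne u}|R(v)\cap Y|=\sum_{y\in Y}|R(y)|\ge |Y|^2 .\]
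Also $3(N-1)\ge(2n+2p-2)+2(n+2m+3p-2)=4(n+m+2p)-6$. The average of $|R(v)\cap Y|$ over all $v\neq u$ is therefore at least
\[\frac{|Y|^2}{N-1}\ \ge\ |Y|-\frac{N-1}{4}\ =\ \frac{3(N-1)}{4}-|X|\ \ge\ m+t-\frac12 .\]
By integrality, any $v$ that reaches the average will do. If $t=p$, then $|X|=|Y|$, and by our naming of the colors, the vertices of $X$ contribute at most $|Y|^2/2$ to the sum. The vertices of $Y$ then contribute at least half of it, so one of them reaches the average.
\end{proof}

Fix a vertex $v$ as in Lemma \ref{lem:average}, with $v\in Y$ if $t=p$.

\begin{lemma}\label{lem:path}
There is a red path $P$ that starts at $v$, avoids $u$, and satisfies $|P|\le 2p-2$ and $|P\cap Y|\ge t$.
\end{lemma}

\begin{proof}
If $t\le 0$, let $P$ consist of $v$ alone. Otherwise, begin with a red edge $P=vv'$, where $v'\in Y$. While $i=|P\cap Y|$ is less than $t$, we will enlarge $P$ by at most two vertices, at least one of which lies in $Y$. This preserves the inequality $|P|\le 2i$. At most $p-2$ steps are needed, since initially either $i=1$ and $t\le p-1$, or $i=2$ and $t\le p$. The final path thus has at most $2p-2$ vertices.

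To perform a step, note that every vertex has at least $n+t-1\ge n+i$ neighbors in each color. At most $n$ blue neighbors of $v$ lie in $X$, since $u$ and $v$ are not a polarized pair. At most $i-1$ lie in $(P\cap Y)\cup\{u\}$, since two of these $i+1$ vertices are not blue neighbors of $v$: namely $v'$ and $v$ if $v\in Y$, and $v'$ and $u$ if $v\in X$. So $v$ has a blue neighbor $y\in Y\setminus P$.

Let $z$ be the last vertex of $P$. If $yz$ is red, append $y$. If $y$ has two consecutive red neighbors on $P$, insert $y$ between them. Otherwise, the red neighbors of $y$ on $P$ are pairwise nonconsecutive interior vertices. As $P$ has at most $2i-2$ interior vertices, there are at most $i-1$ such neighbors. Thus $|R(y)\setminus P|\ge n+1$, and by \eqref{eq:np}, the vertex $z$ has a red neighbor $z'\in R(y)\setminus P$. We have $z'\ne u$ because $uy$ is blue. Append $z'$ and then $y$.
\end{proof}

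\begin{lemma}\label{lem:none}
If there is no polarized pair, then there is a monochromatic $T$.
\end{lemma}

\begin{proof}
Take $P$ from Lemma \ref{lem:path}. Attach to $v$, as leaves, $m$ of its red neighbors in $Y\setminus P$, or all of them if there are fewer than $m$. The resulting red tree has at least $m+t$ vertices in $Y$, by Lemma \ref{lem:path} in the first case and by Lemma \ref{lem:average} in the second.

Now add vertices of $X$ one at a time, until $v$ has $m$ leaves and the path has $2p-1$ vertices. Before each addition the tree has at most $m+2p-2$ vertices, and so at most $2p-2-t$ of them lie in $X$. At least $n+1$ vertices of $X=R(u)$ are therefore unused, and \eqref{eq:np} provides the required red edge.

At the end, at least $n$ vertices of $X$ are unused. The last vertex of the path lies in $X$, because $|P|\le 2p-2$. Join this vertex to $u$, and attach $n$ unused vertices of $X$ to $u$. The result is a red $T$.
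\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have now recovered the main result of \cite{KKKV}.

\begin{theorem}\label{thm:main}
If $n\ge m\ge p-2\ge 0$, then
\[r(S_{2p}(n,m))=\max(2n+2p-1,\ n+2m+3p-1).\]
\end{theorem}

\begin{proof}
Lemma \ref{lem:lower} is the lower bound. Apart from the known cases $P_4$ and $P_8$, the upper bound is given by Lemmas \ref{lem:small} and \ref{lem:large} for colorings with a polarized pair, and by Lemma \ref{lem:none} for all others.
\end{proof}

It is conjectured in \cite{KKKV} that the formula holds for all $n\ge m\ge 2$ and $p\ge 2$. At the price of one more quoted result, our argument reaches part of the remaining range.

\begin{lemma}[Due to Jackson, \cite{Jackson}]\label{lem:jackson}
Suppose that a bipartite graph has sides $S$ and $F'$, where $2\le|S|\le k$ and $|F'|\le 2k-2$. If every vertex of $S$ has degree at least $k$, then some cycle contains all of $S$.
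\end{lemma}

\begin{theorem}\label{thm:extension}
The formula of Theorem \ref{thm:main} also holds whenever $n\ge m\ge 2$ and $n\ge p-1\ge 1$.
\end{theorem}

\begin{proof}
Sections \ref{sec:lower} and \ref{sec:no} never use $m\ge p-2$, and Lemma \ref{lem:small} uses it only to ensure $m\ge 1$. In Lemma \ref{lem:large} we now have $|A|\ge p$. Hence Case 1 is unchanged, the last paragraph of Case 2 is not needed, and only \eqref{eq:light} requires a new proof.

Let $S$ be a set of $p$ light vertices, and let $s\in S$ have a blue neighbor $f\in E$. Put $F'=F\setminus\{\rho_b,f\}$ and $k=|F'|-(p-2)$. Since $|F'|\ge m+2p-4\ge 2p-2$, we have $k\ge p$ and $|F'|\le 2k-2$. By Lemma \ref{lem:jackson}, a blue cycle on $2p$ vertices alternates between $S$ and $F'$. Go from $f$ to $s$ and continue around this cycle, stopping when the path has $2p$ vertices if $f=\rho_b$, and $2p-2$ vertices otherwise. The path and $\rho_b$ together occupy $p$ vertices of $F$. The path ends at a light vertex, which has at least $m+p$ blue neighbors in $F$. We can therefore attach $m$ leaves and apply Lemma \ref{lem:attach}.
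\end{proof}

Two questions from \cite{KKKV} may be approachable along these lines.
\begin{enumerate}
    \item {[Long links.]} By Theorem \ref{thm:extension}, the conjecture remains to be decided only for $n\le p-2$. Lemmas \ref{lem:small} and \ref{lem:none} hold there too, so it would follow from Lemma \ref{lem:large} alone. Does that lemma remain true for such $n$?
    \item {[Odd links.]} Can the path-growing argument of Lemma \ref{lem:path} be adapted to the cases of $S_{2p+1}(n,m)$ left open in \cite{KK}?
\end{enumerate}

\end{document}
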